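# Sample Path Large Deviations with Regularly Varying Increments by Counting Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered Lévy process or random walk whose jumps have regularly varying tails, and let $\bar X_n(t)=X(nt)/n$. Rhee, Blanchet and Zwart found sharp asymptotics of $\mathbf P(\bar X_n\in A)$ for sets $A$ that can be reached only through several big jumps. We give a short proof of their theorem. The only estimate it needs is a weak law of large numbers with some polynomial rate. By the strong Markov property, this limits the number of oscillations of the path, and a path with few oscillations is uniformly close to the sum of its big jumps. One argument covers one-sided and two-sided tails, multiple optimal jump configurations, Lévy processes and random walks.

## 1 Introduction

This paper gives a short proof of the sample-path large deviations theorem of Rhee, Blanchet and Zwart (2019), hereafter RBZ. To describe the theorem, take a centered Lévy process $X$ whose Lévy measure has tails $\nu[x,\infty)$ and $\nu(-\infty,-x]$ that vary regularly with indices $-\alpha<-1$ and $-\beta<-1$. View $\bar X_n(t)=X(nt)/n$, $t\in[0,1]$, as a random element of the Skorokhod space.

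Give a step function a cost of $\alpha-1$ for each upward jump and $\beta-1$ for each downward jump. Suppose that the cheapest step functions in $A$ have $j$ upward and $k$ downward jumps. Suppose also that $A$ is bounded away from the step functions with other jump counts and no greater cost. Then

$$
C_{j,k}(A^\circ)\le\liminf_{n\to\infty}\frac{\mathbf P(\bar X_n\in A)}{w_n(j,k)}\le\limsup_{n\to\infty}\frac{\mathbf P(\bar X_n\in A)}{w_n(j,k)}\le C_{j,k}(\bar A),\tag{1.1}
$$

where $w_n(j,k)=(n\nu[n,\infty))^j(n\nu(-\infty,-n])^k$ and $C_{j,k}$ is an explicit measure.

The case of one big jump goes back to Nagaev (1969) and, for sample paths, to Hult et al. (2005). Lindskog et al. (2014) treated several big jumps over a fixed time horizon, using the notion of $\mathbb M$-convergence. RBZ prove (1.1) within that framework. They rank the jumps of a one-sided process by size, and control what remains after the $j$ largest with inequalities of Kolmogorov, Etemadi and Prokhorov type. They then obtain the two-sided theorem by combining $\mathbb M$-limits on a product space, and pass to random walks by subordination.

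Several related proofs have appeared since. Bernhard and Das (2020) give a direct one for random walks with a single tail index, under more general scalings. They classify paths by the number of steps above a threshold, and treat the other steps by recentering, Karamata's theorem and Bernstein's inequality. Dombry et al. (2022) go through hidden regular variation of point processes. Wang and Rhee (2023) and Blanchet et al. (2025) treat stochastic recursions and multivariate Lévy processes. They combine a concentration estimate for the truncated increments with a refined notion of asymptotic equivalence.

The main difficulty in proving (1.1) is that the small jumps must be negligible at an arbitrarily high polynomial order. We show this without examining the law of the small-jump process. Start a new *oscillation* whenever $\bar X_n$ has moved by more than $\gamma/3$. The proof rests on three observations.

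1. The probability of completing one oscillation is $O(n^{-\kappa})$, where $\kappa>0$ does not depend on $\gamma$.
2. By the strong Markov property, the probability of completing $M$ oscillations is $O(n^{-M\kappa})$.
3. Every path with fewer than $M$ oscillations lies within $2M\gamma$ of the sum of its jumps of absolute size at least $\gamma$, and has fewer than $M$ such jumps.

Choosing first $M$ large and then $\gamma$ small replaces $\bar X_n$ by a step function whose law is explicit. No exponential inequality, Karamata theorem or $\mathbb M$-convergence theory is needed. The observations ignore the signs of the jumps and hold in both discrete and continuous time, so two-sided processes and random walks need no separate reduction.

The individual devices are known. Iterating exit times is the idea behind the inequality of Hoffmann-Jørgensen (1974), and behind the usual proof that a Lévy process with bounded jumps has all moments (Protter, 2004, Theorem I.34). Hult and Lindskog (2005, 2007) count oscillations in their work on a single big jump. Counting the jumps above a threshold is as in Bernhard and Das (2020), and choosing the threshold after the error tolerance is as in Wang and Rhee (2023). Our contribution is to apply the iteration to the untruncated process, so that the pathwise observation 3 replaces the probabilistic analysis of the small jumps.

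We prove a single statement, Theorem 3.1, and read off from it Theorems 3.1–3.5 and 4.1 of RBZ (we follow the arXiv version). There is one necessary qualification. Their Theorem 3.5 is stated both under the natural separation condition and under a weaker one. We prove both of its bounds under the former and its lower bound under the latter, and we show by example that the remaining upper bound is false.

Section 2 states three lemmas, and Section 3 derives the large deviations results from them. Section 4 covers random walks, $\mathbb M$-convergence and the example. Section 5 proves the lemmas. Appendix A lists the textbook results that we use.

## 2 Oscillations and Big Jumps

This section fixes the notation and states the tools. Their proofs are in Section 5.

Let $\mathbb D$ be the space of real right-continuous functions on $[0,1]$ with left limits, and let $\|\cdot\|$ be the supremum norm. We use the $J_1$ metric
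$$d(\xi,\zeta)=\inf_\phi\ \|\phi-e\|\vee\|\xi\circ\phi-\zeta\|,$$
where $e$ is the identity and $\phi$ ranges over the increasing homeomorphisms of $[0,1]$. Thus $|\xi(1)-\zeta(1)|\le d(\xi,\zeta)\le\|\xi-\zeta\|$. Two sets are *bounded away* from each other if their distance is positive, the distance to the empty set being $\infty$. For $A\subseteq\mathbb D$, the set $A_\delta=\{\xi:d(\xi,A)\le\delta\}$ is closed and the set $A^{-\delta}=\{\xi:d(\xi,A^c)>\delta\}$ is open.

Throughout, $X$ is one of the following:

- a Lévy process with Lévy measure $\nu$;
- the process $X(t)=S_{\lfloor t\rfloor}$, where $S$ is a random walk with $S_0=0$ and step distribution $\nu$.

We assume that $\mathbf EX(1)=0$, which is the centering used by RBZ, and that $\nu[x,\infty)$ is regularly varying with index $-\alpha<-1$. For the left tail there are two cases.

- In the *two-sided case*, $\nu(-\infty,-x]$ is regularly varying with index $-\beta<-1$, and we put $\mathbb I=\mathbb Z_+^2$.
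- In the *one-sided case*, $\nu(-\infty,-x]=0$ for large $x$, and we put $\mathbb I=\mathbb Z_+\times\{0\}$. Terms and factors involving $\beta$ or the left tail are then omitted.

For $(j,k)\in\mathbb I$, let $\mathbb D_{j,k}$ consist of the step functions that start at $0$ and have exactly $j$ upward and $k$ downward jumps in $(0,1]$. The *cost* of $(j,k)$ is $\mathcal I(j,k)=(\alpha-1)j+(\beta-1)k$. By regular variation,
$$w_n(j,k)=n^{-\mathcal I(j,k)+o(1)}.\tag{2.1}$$

For $x\in(0,\infty)^{j+k}$ and $u\in(0,1]^{j+k}$, put
$$T(x,u)=\sum_{i\le j}x_i1_{[u_i,1]}-\sum_{i>j}x_i1_{[u_i,1]}.$$
With $\nu_\alpha(x,\infty)=x^{-\alpha}$ and $\nu_\beta(x,\infty)=x^{-\beta}$, define
$$C_{j,k}(B)=\frac1{j!\,k!}\int 1_B(T(x,u))\,(\nu_\alpha^{\otimes j}\otimes\nu_\beta^{\otimes k})(dx)\,du.\tag{2.2}$$
This measure is concentrated on $\mathbb D_{j,k}$, and $C_{0,0}$ is the unit mass at the zero function. By symmetry it is the limit measure of RBZ, who order the jump sizes instead of dividing by $j!\,k!$.

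For $\gamma>0$, let $C^\gamma_{j,k}$ be the restriction of $C_{j,k}$ to the paths whose jumps all have absolute size at least $\gamma$. Equivalently, restrict $x$ to $[\gamma,\infty)^{j+k}$ in (2.2). The total mass of $C^\gamma_{j,k}$ is $\gamma^{-\alpha j-\beta k}/(j!\,k!)$.

Write $\Delta\xi(s)=\xi(s)-\xi(s-)$. The *big-jump process* is
$$J_n^\gamma(t)=\sum_{0<s\le t}\Delta\bar X_n(s)\,1\{|\Delta\bar X_n(s)|\ge\gamma\},\qquad t\in[0,1].$$

The first lemma is the main step. It uses no assumption on the tails or the mean of $X$.

**Lemma 2.1.** *Let $\gamma>0$, and let $M,n\ge1$ be integers. Outside an event of probability at most $\mathbf P(\|\bar X_n\|\ge\gamma/3)^M$, the path $J^\gamma_n$ has fewer than $M$ jumps and*
$$\|\bar X_n-J_n^\gamma\|\le2M\gamma.$$

Since $M$ is at our disposal, a crude bound on the probability in Lemma 2.1 is enough.

**Lemma 2.2.** *There are constants $\kappa>0$ and $K<\infty$ such that $\mathbf P(\|\bar X_n\|\ge\delta)\le K\delta^{-1}n^{-\kappa}$ for all $\delta>0$ and $n\ge1$.*

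The last lemma is a direct computation with the law of $J_n^\gamma$.

**Lemma 2.3.** *For $\gamma>0$ and $(j,k)\in\mathbb I$, the finite measures $\mathbf P(J_n^\gamma\in\cdot\cap\mathbb D_{j,k})/w_n(j,k)$ converge weakly on $\mathbb D$ to $C^\gamma_{j,k}$.*

## 3 Sample-Path Large Deviations

We allow a set $\mathbb K$ of optimal pairs, so that unique and multiple optima are treated together.

**Theorem 3.1.** *Let $\mathbb K\subseteq\mathbb I$ be a nonempty set of pairs with a common cost $c$. Let $A\subseteq\mathbb D$ be a Borel set that is bounded away from $\mathbb D_{l,m}$ for every $(l,m)\in\mathbb I\setminus\mathbb K$ with $\mathcal I(l,m)\le c$. Then $C_{j,k}(\bar A)<\infty$ for $(j,k)\in\mathbb K$. Moreover, for every $\epsilon>0$ and all sufficiently large $n$,*
$$
\sum_{(j,k)\in\mathbb K}\big(C_{j,k}(A^\circ)-\epsilon\big)w_n(j,k)\le\mathbf P(\bar X_n\in A)\le\sum_{(j,k)\in\mathbb K}\big(C_{j,k}(\bar A)+\epsilon\big)w_n(j,k).\tag{3.1}
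$$

*Proof.* Call the pairs $(l,m)$ in the hypothesis *excluded*. Only finitely many pairs have cost at most $c$, so there is $r>0$ with $d(A,\mathbb D_{l,m})\ge2r$ for all excluded pairs. For $0<\eta<r$, put $G=A^{-\eta}$ and $F=A_\eta$. Then $G\subseteq A\subseteq F$, and $d(F,\mathbb D_{l,m})>r$ for all excluded pairs.

Let $(j,k)\in\mathbb K$ and $\xi\in F\cap\mathbb D_{j,k}$. Deleting a jump of $\xi$ lowers the cost, so it produces a path in an excluded class. It also moves $\xi$ by at most the absolute size of that jump. Hence every jump of $\xi$ has absolute size greater than $r$, and
$$C_{j,k}(G)=C^\gamma_{j,k}(G),\qquad C_{j,k}(F)=C_{j,k}^\gamma(F)<\infty\qquad\text{for all }0<\gamma\le r.\tag{3.2}$$
In particular, $C_{j,k}(\bar A)<\infty$. As $\eta\downarrow0$ we have $G\uparrow A^\circ$ and $F\downarrow\bar A$. We may therefore fix $\eta$ so that, for all $(j,k)\in\mathbb K$,
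$$C_{j,k}(G)\ge C_{j,k}(A^\circ)-\epsilon/2,\qquad C_{j,k}(F)\le C_{j,k}(\bar A)+\epsilon/2.\tag{3.3}$$

Take an integer $M>c/\kappa$, with $\kappa$ from Lemma 2.2, and put $\gamma=\eta/(2M)$. By Lemmas 2.1 and 2.2, outside an event of probability $p_n=O(n^{-M\kappa})$, the path $J_n^\gamma$ has fewer than $M$ jumps and $d(\bar X_n,J_n^\gamma)\le\eta$. Outside that event, $J_n^\gamma\in G$ implies $\bar X_n\in A$, which in turn implies $J_n^\gamma\in F$. Thus, for large $n$,
$$
\sum_{(j,k)\in\mathbb K}\mathbf P(J_n^\gamma\in G\cap\mathbb D_{j,k})-p_n\le\mathbf P(\bar X_n\in A)\le\sum_{\substack{(l,m)\in\mathbb I\\ l+m<M}}\mathbf P(J_n^\gamma\in F\cap\mathbb D_{l,m})+p_n.\tag{3.4}
$$
In the one-sided case we have used that $J^\gamma_n$ almost surely has no downward jumps once $n$ is large.

In the finite sum on the right, the excluded pairs contribute zero. By Lemma 2.3, each pair of cost greater than $c$ contributes $O(w_n(l,m))$. By (2.1), these terms and $p_n$ are $o(w_n(j,k))$ for every $(j,k)\in\mathbb K$.

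Only the pairs in $\mathbb K$ remain. For them, Lemma 2.3, the portmanteau theorem and (3.2) give
$$
\liminf_{n\to\infty}\frac{\mathbf P(J_n^\gamma\in G\cap\mathbb D_{j,k})}{w_n(j,k)}\ge C_{j,k}(G),\qquad
\limsup_{n\to\infty}\frac{\mathbf P(J_n^\gamma\in F\cap\mathbb D_{j,k})}{w_n(j,k)}\le C_{j,k}(F).
$$
Together with (3.3) and (3.4), this proves (3.1). ∎

The rest of this section restates Theorem 3.1 in the forms given by RBZ. Let $\mathbb D_{<j,k}$ be the union of the sets $\mathbb D_{l,m}$ over $(l,m)\in\mathbb I\setminus\{(j,k)\}$ with $\mathcal I(l,m)\le\mathcal I(j,k)$.

**Corollary 3.1.** *Let $(j,k)\in\mathbb I$, and let $A$ be a Borel set bounded away from $\mathbb D_{<j,k}$. Then (1.1) holds and $C_{j,k}(\bar A)<\infty$. If $A$ is also bounded away from $\mathbb D_{j,k}$, then $\mathbf P(\bar X_n\in A)=o(w_n(j,k))$.*

*Proof.* Take $\mathbb K=\{(j,k)\}$. Under the additional hypothesis, $C_{j,k}(\bar A)=0$. ∎

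### 3.1 One-sided Large Deviations

In the one-sided case, write $\mathbb D_{<j}=\bigcup_{l<j}\mathbb D_{l,0}$ and $\mathbb D_{\le j}=\bigcup_{l\le j}\mathbb D_{l,0}$. Note that $\mathbb D_{<j}=\mathbb D_{<j,0}$. The next result contains Theorem 3.2 of RBZ, where $j$ in part (a) is the least number of jumps of a nondecreasing step function in $A$ that starts at $0$.

**Corollary 3.2.** *Consider the one-sided case. Let $A$ be a Borel set, $j\ge0$ and $\delta>0$.*

*(a) If $A_\delta\cap\mathbb D_{\le j}$ is bounded away from $\mathbb D_{<j}$, then (1.1) holds with $k=0$.*

*(b) If $A_\delta\cap\mathbb D_{\le j+1}$ is bounded away from $\mathbb D_{\le j}$, then $\mathbf P(\bar X_n\in A)=o\big((n\nu[n,\infty))^j\big)$.*

*Proof.* Since $\mathbb D_{<j}\subseteq\mathbb D_{\le j}$, the hypothesis of (a) forces $A_\delta\cap\mathbb D_{<j}=\emptyset$. Hence $d(A,\mathbb D_{<j})\ge\delta$. Likewise, the hypothesis of (b) gives $d(A,\mathbb D_{\le j})\ge\delta$. Now apply Corollary 3.1. ∎

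### 3.2 Two-sided Large Deviations

Let $\mathbb D_{\ll j,k}$ be the union of the sets $\mathbb D_{l,m}$ with $\mathcal I(l,m)<\mathcal I(j,k)$.

**Corollary 3.3.** *Consider the two-sided case. Let $A$ be a Borel set, and let $(j,k)$ minimize $\mathcal I$ among the pairs with $A\cap\mathbb D_{j,k}\ne\emptyset$.*

*(a) If $A$ is bounded away from $\mathbb D_{<j,k}$, then the minimizer is unique and (1.1) holds.*

*(b) If $A$ is bounded away from $\mathbb D_{\ll j,k}$, then (3.1) holds with $\mathbb K=\{(l,m):\mathcal I(l,m)=\mathcal I(j,k)\}$.*

*Proof.* In (a), a second minimizer would give a point of $A\cap\mathbb D_{<j,k}$, and (1.1) follows from Corollary 3.1. Part (b) is Theorem 3.1 for the stated $\mathbb K$. ∎

Part (a) and the last assertion of Corollary 3.1 give Theorem 3.4 of RBZ. Part (b) is their Theorem 3.5 under the natural separation condition; see also Section 4.3.

## 4 Implications

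This section recovers the remaining formulations in RBZ and examines their weaker separation condition.

### 4.1 Random Walks

For a centered random walk, $\bar X_n(t)=S_{\lfloor nt\rfloor}/n$ and
$$w_n(j,k)=\big(n\mathbf P(S_1\ge n)\big)^j\big(n\mathbf P(S_1\le-n)\big)^k.$$
This case has been included throughout, so Corollary 3.3(a) gives Theorem 4.1 of RBZ.

### 4.2 $\mathbb M$-convergence

Theorems 3.1 and 3.3 of RBZ assert that $\mu_n=\mathbf P(\bar X_n\in\cdot)/w_n(j,k)$ converges to $C_{j,k}$ in $\mathbb M(\mathbb D\setminus\mathbb D_{<j,k})$. This means that $\int f\,d\mu_n\to\int f\,dC_{j,k}$ for every bounded continuous $f\ge0$ whose support is bounded away from $\mathbb D_{<j,k}$.

For such an $f$, Corollary 3.1 shows that the sequence $\mu_n(f>0)$ is bounded. It also gives $\mu_n(f>t)\to C_{j,k}(f>t)$ whenever $t>0$ and $C_{j,k}(f=t)=0$, hence for all but countably many $t>0$. Integrating over $0<t\le\sup f$ and using bounded convergence proves the assertion.

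Theorem 3.1 of RBZ adds that, in the one-sided case, there are $\mathbb D_{\le j}$-valued $Y_n$ such that
$$\mathbf P\big(d(\bar X_n,Y_n)\ge\delta\big)=o(w_n(j,0))\quad\text{for every }\delta>0.$$
To see this, fix a dense sequence in $\mathbb D_{\le j}$. Let $Y_n$ be its first term $\zeta$ with $d(\bar X_n,\zeta)<d(\bar X_n,\mathbb D_{\le j})+1/n$. Then apply the last assertion of Corollary 3.1 to $\{\xi:d(\xi,\mathbb D_{\le j})\ge\delta/2\}$.

### 4.3 The Separation Condition for Multiple Optima

Take $(j,k)$ and $\mathbb K$ as in Corollary 3.3(b), and put $\mathbb D_{=j,k}=\bigcup_{(l,m)\in\mathbb K}\mathbb D_{l,m}$. Theorem 3.5 of RBZ also asserts (3.1) under the weaker condition that
$$A_\delta\cap\mathbb D_{=j,k}\ \text{ is bounded away from }\ \mathbb D_{\ll j,k}\ \text{ for some }\delta>0.\tag{4.1}$$

The lower bound does hold under (4.1). For small $s>0$, the interior of $A'=A\cap\{\xi:d(\xi,\mathbb D_{\ll j,k})>s\}$ has the same intersection with $\mathbb D_{=j,k}$ as $A^\circ$. It then suffices to apply Theorem 3.1 to $A'\subseteq A$.

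The upper bound can fail. Let $X$ be a Lévy process with $\alpha=5/2$, $\beta=2$ and a nonzero Brownian component. Put
$$H=\{\xi:\xi(1)\le-1\},\qquad A=\{1_{[1/2,1]}\}\cup\Big(H\setminus\bigcup_{l,m}\mathbb D_{l,m}\Big).$$
The minimizer is $(1,0)$, with $\mathbb D_{=1,0}=\mathbb D_{1,0}$ and $\mathbb D_{\ll1,0}=\mathbb D_{0,0}\cup\mathbb D_{0,1}$. Paths in $A_{1/2}\cap\mathbb D_{1,0}$ have $\xi(1)\ge1/2$, whereas paths in $\mathbb D_{\ll1,0}$ have $\xi(1)\le0$. So (4.1) holds and $C_{1,0}(\bar A)<\infty$. The upper bound in (3.1) would then give $\mathbf P(\bar X_n\in A)\le n^{-3/2+o(1)}$.

However, $\bar X_n$ is almost surely not a step function, and $H$ is bounded away from $\mathbb D_{<0,1}=\{0\}$. Since $C_{0,1}(H^\circ)=C_{0,1}(\bar H)=1$, Corollary 3.1 yields
$$\mathbf P(\bar X_n\in A)=\mathbf P(\bar X_n\in H)\sim w_n(0,1)=n^{-1+o(1)}.$$

## 5 Proofs

*Proof of Lemma 2.1.* Write $Z(t)=X(nt)/n$ for all $t\ge0$. Define stopping times by $\tau_0=0$ and
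$$\tau_i=\inf\{t>\tau_{i-1}:|Z(t)-Z(\tau_{i-1})|>\gamma/3\},$$
where $\inf\emptyset=\infty$. For a random walk, the finite $\tau_i$ are multiples of $1/n$. In both models, therefore, the strong Markov property gives
$$\mathbf P(\tau_i\le1)\le\mathbf P(\tau_{i-1}\le1,\ \tau_i-\tau_{i-1}\le1)=\mathbf P(\tau_{i-1}\le1)\,\mathbf P(\tau_1\le1).$$
By right continuity, $|Z(\tau_1)|\ge\gamma/3$ when $\tau_1<\infty$. Hence
$$\mathbf P(\tau_M\le1)\le\mathbf P(\|\bar X_n\|\ge\gamma/3)^M.$$

Now fix a path with $\tau_M>1$. The intervals $[\tau_{i-1},\tau_i)$, $1\le i\le M$, cover $[0,1]$. On each of them $Z$ stays within $\gamma/3$ of its value at the left endpoint, so its jumps in the interior have absolute size at most $2\gamma/3$. Thus $J_n^\gamma$ can jump only at $\tau_1,\dots,\tau_{M-1}$.

It follows that $R=\bar X_n-J_n^\gamma$ also stays within $\gamma/3$ of $R(\tau_{i-1})$ on each nonempty $[\tau_{i-1},\tau_i)\cap[0,1]$. Moreover, $R(0)=0$, and every jump of $R$ has absolute size less than $\gamma$. Therefore
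$$\|R\|\le M\gamma/3+(M-1)\gamma\le2M\gamma.\qquad∎$$

*Proof of Lemma 2.2.* Fix $p\in(1,2)$ smaller than the tail indices $\alpha,\beta$, so that $m=\mathbf E|X(1)|^p<\infty$. The variable $X(n)$ is a sum of $n$ independent copies $W_i$ of $X(1)$. Put $h=n^{1/p}$, split each $W_i$ into $W_i1\{|W_i|\le h\}$ and $W_i1\{|W_i|>h\}$, and center both parts. The two centering constants cancel, because $\mathbf EW_i=0$. Bounding the first sum in $L^2$ and the second in $L^1$ gives
$$\mathbf E|X(n)|\le(nh^{2-p}m)^{1/2}+2nh^{1-p}m=(\sqrt m+2m)\,n^{1/p}.$$
Since $\bar X_n$ is a martingale, Doob's inequality proves the lemma with $K=\sqrt m+2m$ and $\kappa=1-1/p$. ∎

*Proof of Lemma 2.3.* We show that the total masses converge, and then that the normalized measures converge. Put
$$s=j+k,\qquad \lambda_n^+=n\nu[n\gamma,\infty),\qquad\lambda_n^-=n\nu(-\infty,-n\gamma],\qquad\lambda_n=\lambda_n^++\lambda_n^-,$$
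and note that $\lambda_n\to0$.

For a Lévy process, the numbers of upward and downward jumps of $J^\gamma_n$ are independent Poisson variables with means $\lambda_n^\pm$. For a random walk they are multinomial, with $n$ trials and probabilities $\lambda_n^\pm/n$. Accordingly,
$$
\mathbf P(J_n^\gamma\in\mathbb D_{j,k})=\frac{(\lambda_n^+)^j(\lambda_n^-)^k}{j!\,k!}\,\theta_n,\qquad
\theta_n=e^{-\lambda_n}\quad\text{or}\quad\theta_n=\frac{n!}{(n-s)!\,n^s}\Big(1-\frac{\lambda_n}n\Big)^{n-s}.
$$
In both cases $\theta_n\to1$. By regular variation, $\mathbf P(J_n^\gamma\in\mathbb D_{j,k})/w_n(j,k)$ tends to $\gamma^{-\alpha j-\beta k}/(j!\,k!)$, which is the total mass of $C_{j,k}^\gamma$. This settles the case $s=0$.

For $s\ge1$, condition on $J_n^\gamma\in\mathbb D_{j,k}$. List the upward jumps in uniformly random order, and then the downward jumps in the same way. This represents $J_n^\gamma$ as $T(x^{(n)},u^{(n)})$, where the sizes $x_i^{(n)}$ are independent of each other and of the times $u^{(n)}$. For $i\le j$ and $y\ge\gamma$,
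$$\mathbf P\big(x_i^{(n)}\ge y\,\big|\,J_n^\gamma\in\mathbb D_{j,k}\big)=\frac{\nu[ny,\infty)}{\nu[n\gamma,\infty)}\longrightarrow(y/\gamma)^{-\alpha}.$$
For $i>j$ the corresponding limit is $(y/\gamma)^{-\beta}$.

For a Lévy process, the times are independent and uniform. For a random walk, they are a sample without replacement from $\{1/n,\dots,1\}$, whose law is within $s^2/n$ in total variation of sampling with replacement. In both cases, $(x^{(n)},u^{(n)})$ converges in law to the normalized restriction of $\nu_\alpha^{\otimes j}\otimes\nu_\beta^{\otimes k}\otimes du$ to $[\gamma,\infty)^s\times(0,1]^s$.

The map $T$ is Borel, since each evaluation $T(\cdot,\cdot)(t)$ is. It is continuous at $(x,u)$ whenever the $u_i$ are distinct and less than $1$. Indeed, for $u'$ near $u$, the piecewise linear time change that sends each $u_i$ to $u_i'$ gives
$$d\big(T(x',u'),T(x,u)\big)\le\max_i|u_i'-u_i|\ \vee\ \sum_i|x_i'-x_i|.$$
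Such points have full measure under the limit law. By the mapping theorem, the conditional law of $J_n^\gamma$ converges weakly to $C_{j,k}^\gamma/C^\gamma_{j,k}(\mathbb D)$. ∎

## Appendix A: Standard Results

**Doob's inequality.** A right-continuous martingale $Z$ on $[0,1]$ satisfies $\mathbf P(\|Z\|\ge\delta)\le\mathbf E|Z(1)|/\delta$ for every $\delta>0$.

**Strong Markov property** (Protter, 2004, Theorem I.32). Let $X$ be a Lévy process, and let $\tau$ be a stopping time of its usual augmented filtration. On $\{\tau<\infty\}$, the process $X(\tau+\cdot)-X(\tau)$ is independent of $\mathcal F_\tau$ and has the law of $X$. The same holds for a random walk at an integer-valued stopping time.

**Jumps and moments** (Sato, 1999, Theorems 19.2 and 25.3). The times and sizes of the jumps of a Lévy process form a Poisson random measure with intensity $dt\,\nu(dx)$. For $p>0$, we have $\mathbf E|X(1)|^p<\infty$ if and only if $\int_{|x|>1}|x|^p\,\nu(dx)<\infty$.

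**Portmanteau and mapping theorems** (Billingsley, 1999, Theorems 2.1 and 2.7). Suppose that finite measures $\mu_n$ on a metric space converge weakly to a finite measure $\mu$. Then $\limsup\mu_n(F)\le\mu(F)$ for closed $F$, and $\liminf\mu_n(G)\ge\mu(G)$ for open $G$. If $T$ is a Borel map into a metric space and is continuous $\mu$-almost everywhere, then $\mu_n\circ T^{-1}\to\mu\circ T^{-1}$ weakly.
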